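# Harmonic map heat flow from RCD spaces into CAT(κ) balls, and the Bochner inequality for the energy density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the harmonic map heat flow from a domain in an RCD(K,N) space into a ball of radius less than $\pi/(2\sqrt\kappa)$ in an arbitrary complete CAT(κ) space. The flow is unique and locally Lipschitz in space and time, and the radius is sharp for regularity. We also prove an Eells–Sampson inequality for the full energy density. On RCD domains such an inequality was known only for the pointwise Lipschitz constant, even for harmonic maps into CAT(0) spaces.

## 1. Introduction

### Previous results

Zhang and Zhu [ZZ] proved that the Mayer–Jost flow from a Riemannian domain into a CAT(0) space, with bounded initial data, is locally Lipschitz. They also proved
$$(\Delta-\partial_t)(\operatorname{lip}u)^2\ge 2|\nabla \operatorname{lip}u|^2+2K(\operatorname{lip}u)^2 .$$
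Other proofs of Lipschitz regularity are in [LSSW, LW]. Han, Zhang and Zhu [HZZ] extended both statements to RCD(K,N) domains, and [LZZ] treats boundary regularity. All these papers require a CAT(0) target.

For harmonic maps on RCD domains, Lipschitz regularity and the inequality for $\operatorname{lip}u$ are due to Gigli [Gi] and Mondino–Semola [MS] for CAT(0) targets. For small CAT(κ) balls they are due to Gennaioli [Ge], building on [GGZZ]. Bochner inequalities for the energy density are known for harmonic maps on smooth domains [Fr, FZ].

### New results

Let $(X,d,m)$ be an RCD(K,N) space with full support, $1<N<\infty$, and essential dimension $n\ge1$. Let $\Omega\subset X$ be open and let $I$ be an open interval. All maps are Borel with separable range.

A Sobolev map $v$ into a CAT space has a pull-back quadratic form $Q_v$, with eigenvalues $\mu_1^2,\dots,\mu_n^2$ (see §2). Put
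$$|dv|_q=\|(\mu_i)\|_{\ell^q},\qquad e_v=|dv|_2^2,\qquad E(v)=\int_\Omega e_v\,dm .$$
Thus $e_v$ is the Korevaar–Schoen energy density, normalized to equal $|\nabla v|^2$ for real functions. For locally Lipschitz $v$ we have $|dv|_\infty=\operatorname{lip}v$ a.e.

For $\kappa>0$, a *regular ball* is a closed ball $Y=\overline B_\rho(o)$ with $\sqrt\kappa\rho<\pi/2$ in a complete CAT(κ) space. It is itself a complete CAT(κ) space. We do not assume local compactness.

**Definition.** A map $u:\Omega\times I\to Y$ is a *weak solution* if $u_t=u(\cdot,t)\in W^{1,2}_{loc}$ for a.e. $t$, the spatial energy density $e_u$ lies in $L^1_{loc}(\Omega\times I)$, and
$$(\partial_t-\Delta)\cos\big(\sqrt\kappa\, d_Y(p,u)\big)\ \ge\ \kappa\, e_u\cos\big(\sqrt\kappa\, d_Y(p,u)\big)\qquad\text{for all }p\in Y. \tag{1}$$

Differential inequalities are tested against nonnegative compactly supported Lipschitz functions. Classical solutions satisfy (1) by Hessian comparison. The definition assumes no regularity in time.

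Write $\mathcal C_R=B_R(x_*)\times(t_*-R^2,t_*]$.

**Theorem A.** Every weak solution with values in a regular ball has a locally Lipschitz representative, with the following properties.

1. If $\mathcal C_R\Subset\Omega\times I$, then on $\mathcal C_{R/64}$
$$\sqrt\kappa\,d_Y(u(x,t),u(y,t'))\le C\Big(\frac{d(x,y)}R+\frac{|t-t'|}{R^2}\Big),\qquad C=C(N,K^-R^2,\sqrt\kappa\rho).$$
2. For every $q\in[2,\infty]$, the function $|du|_q$ lies in $L^\infty_{loc}\cap L^2_{loc}(I;W^{1,2}_{loc}(\Omega))$, and
$$(\Delta-\partial_t)|du|_q\ge (K-\kappa e_u)\,|du|_q. \tag{2}$$

In particular, by the chain rule,
$$\tfrac12(\Delta-\partial_t)e_u\ \ge\ |\nabla\sqrt{e_u}|^2+Ke_u-\kappa e_u^2 . \tag{3}$$

**Theorem B.** Let $\Omega$ be bounded, let $Y$ be a regular ball, and let $u_0\in W^{1,2}(\Omega,Y)$. There is a unique weak solution on $\Omega\times(0,\infty)$ such that
$$\sup_tE(u_t)<\infty,\qquad d_Y(u_t,u_0)\in W^{1,2}_0(\Omega)\ \ (t>0),\qquad u_t\to u_0\text{ in }L^2\ \ (t\to0). \tag{4}$$
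It satisfies
$$E(u_t)+2\int_0^t\!\!\int_\Omega|\partial_tu|^2\le E(u_0). \tag{5}$$
If $m(X\setminus\Omega)>0$, then $u_t$ converges exponentially in $L^2$ to the unique energy minimizer with the boundary values of $u_0$.

**Theorem C.** Let $\Omega$ be bounded, let $Y$ be a complete CAT(0) space, and let $\psi\in W^{1,2}(\Omega,Y)$. Let $u$ be the Mayer–Jost gradient flow of $E/2$ on $\{v\in W^{1,2}(\Omega,Y):d_Y(v,\psi)\in W_0^{1,2}(\Omega)\}$, starting anywhere in the $L^2$-closure of this set. Then $u$ is locally Lipschitz on $\Omega\times(0,\infty)$, and part 2 of Theorem A and (3) hold with $\kappa=0$.

The main theorems of [ZZ] and [HZZ] assert these conclusions for $q=\infty$ and bounded initial data of finite energy. By (5), energy minimizers are stationary weak solutions, so Theorem A also contains the Lipschitz theorem of [Ge].

To my knowledge, two things are new:

- the parabolic theory for singular targets with $\kappa>0$, where the energy need not be convex and the Mayer–Jost construction does not apply;
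- inequality (2) for $2\le q<\infty$, and hence (3), which on RCD domains is new even for harmonic maps into CAT(0) spaces.

The radius is sharp. The map $x\mapsto x/|x|$ from $\mathbb R^3$ to the equator of a closed hemisphere of $S^3$ is a discontinuous stationary solution of (1), as in [HKW]. For $\kappa>0$, our curvature term $\kappa e_u^2$ is larger than the term $\kappa(e_u^2-|Q_u|^2)$ of the smooth theory. We do not prove that refinement.

### Method

We iterate the operation of taking barycentres with respect to the heat kernel. Such iterations go back to Kendall [Ke], Jost [Jo] and Sturm [St3]. The main new point is Lemma 2: at almost every point, the differential of a barycentre is dominated by that of a linear heat average of a Euclidean-valued map. This gives a discrete Bochner inequality. We then show that every weak solution is a limit of the iteration, and that the forms $Q$ converge strongly.

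## 2. Standard tools

Until §9 we rescale so that $\kappa=1$, and $Y$ is a regular ball. Put
$$\langle p,z\rangle=\cos d_Y(p,z),\qquad \sigma(p,z)=\sqrt{2-2\langle p,z\rangle}.$$
Then $(Y,\sigma)$ is the unit sphere of the Euclidean cone over $Y$, and this cone is CAT(0) [BH, II.3.14]. The metrics $\sigma$ and $d_Y$ are bi-Lipschitz equivalent and agree infinitesimally, so they give the same $Q_v$. Lipschitz constants below refer to $\sigma$.

Let $P_s$ be the heat semigroup and $P_s(x,dy)$ its kernel, which is a symmetric probability kernel. We always take $s\le1$. The symbol $O(s^\infty)$ means $O(s^k)$ for every $k$.

**(H1)** The Gaussian bounds [JLZ] give
$$\int d^2(x,y)P_s(x,dy)\le Cs,\qquad P_s(x,X\setminus B_r(x))\le Ce^{-r^2/(Cs)}.$$

**(H2)** For bounded Borel $f$, the function $P_sf$ is Lipschitz, and at every point
$$(\operatorname{lip}P_sf)^2\le c_s\big(P_s(f^2)-(P_sf)^2\big),\qquad c_s=\frac K{e^{2Ks}-1}=\frac{1+O(s)}{2s}.$$
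For $f\in \mathrm{Lip}_c(X)$, we have $\operatorname{lip}P_sf\le e^{-Ks}P_s|\nabla f|$ at every point. See [AGS, Sa].

**(H3)** There are Lipschitz cut-off functions with bounded Laplacian, with bounds on balls depending only on $K$, $N$ and the radii [MN]. We call them *good*. They satisfy $\|P_s\chi-\chi\|_1\le s\|\Delta\chi\|_1$.

**(H4)** Nonnegative weak subsolutions of the heat equation on $\mathcal C_r$ are bounded on $\mathcal C_{r/2}$ by $C(N,K^-r^2)$ times their mean over $\mathcal C_r$ [St1]. Mollifying in time shows that this applies to all subsolutions in $L^2_tW^{1,2}_x$.

**(D)** Use a measurable orthonormal frame to regard gradients as vectors in $\mathbb R^n$. By Cheeger's theorem [Ch], for a.e. $x$ there are Lipschitz coordinates $\varphi_x:X\to\mathbb R^n$ with $\varphi_x(x)=0$, such that each Lipschitz $f$ satisfies, at a.e. $x$,
$$f(y)-f(x)=\nabla f(x)\cdot\varphi_x(y)+o(d(x,y)).$$
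Moreover $\operatorname{lip}(\xi\cdot\varphi_x)(x)=|\xi|$ for all $\xi$. Consequently, for each unit vector $\xi$ there are $y_j\to x$ such that $\varphi_x(y_j)/d(x,y_j)$ converges to $\xi$ or to $-\xi$.

**(S1)** The metric differential of a Sobolev map $v$ is
$$Q_v(\xi)^{1/2}=\sup_{z\in D}|\nabla\sigma(z,v)\cdot\xi|,$$
where $D$ is any countable set whose closure contains the range. For CAT(0) targets, and hence for $Y$, the function $Q_v$ is a quadratic form a.e. For Lipschitz $f$ we have $|\nabla(f\circ v)\cdot\xi|\le \operatorname{Lip}(f)\,Q_v(\xi)^{1/2}$ a.e. The energy is lower semicontinuous in $L^2$. See [GT, §§3–6].

**(S2)** Let $U\Subset U'$ be open, and let $v:X\to Y$ be Sobolev on $U'$. Then
$$e^s_v(x):=\frac1{2s}\int\sigma^2(v(x),v(y))P_s(x,dy)\to e_v(x)\quad\text{in }L^1(U),$$
and $\int_Ue_v^s\le C(1+\int_{U'}e_v)$.

This is a version of [MS, Prop. 3.3], and it follows from [GT] as follows. The mean $k_r(x)$ of $r^{-2}\sigma^2(v(x),v(\cdot))$ over $B_r(x)$ converges to $e_v/(n+2)$ a.e. and in $L^1(U)$. Also $\int_Uk_r\le C\int_{U'}e_v$ for $r\le r_0$. The Gaussian bound on dyadic annuli gives
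$$e^s_v\le C\sum_{i\ge0,\ 2^i\sqrt s\le r_0}2^{-i}k_{2^i\sqrt s}+O(s^\infty).$$
This yields the integral bound, uniform integrability, and control of the tails. At a.e. point the rescaled spaces converge to $\mathbb R^n$, and the rescaled kernels converge locally uniformly to the Gaussian [AHT]. Since the Gaussian is radial, the limits of the ball means give $e_v^s\to e_v$ a.e.

## 3. Barycentres

Reshetnyak's quadruple inequality in the cone reads
$$|\langle p,z\rangle-\langle p',z\rangle-\langle p,z'\rangle+\langle p',z'\rangle|\le\sigma(p,p')\,\sigma(z,z'). \tag{6}$$

Let $\nu$ be a Radon probability measure on $Y$. Call $b\in Y$ an *$\varepsilon$-barycentre* of $\nu$ if, with $\beta=\int\langle b,z\rangle\, d\nu(z)$,
$$\int\langle p,z\rangle\, d\nu(z)\le\beta\langle p,b\rangle+\varepsilon\qquad\text{for all }p\in Y. \tag{7}$$
A *barycentre* is a $0$-barycentre.

Barycentres exist. Write the CAT(0) barycentre of $\nu$ in the cone as $\beta b$. Apply the variance inequality [St2] to the cone point $tp$. Letting $t\to\infty$ gives $\int\langle p,z\rangle d\nu\le\beta\langle p,b\rangle$, and then $p=o$ gives $\beta\ge\cos\rho$. Taking $t=0$ gives $\int\langle b,z\rangle d\nu\ge\beta$, so equality holds.

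Let $b,b'$ be $\varepsilon$- and $\varepsilon'$-barycentres of $\nu,\nu'$. Testing each against the other in (7) gives
$$\frac{\beta+\beta'}2\,\sigma^2(b,b')\le\int\big(\langle b',z\rangle-\langle b,z\rangle\big)\,d(\nu'-\nu)+\varepsilon+\varepsilon'. \tag{8}$$
In particular, barycentres are unique.

Set
$$c=\tfrac12\cos\rho,\quad \gamma=1+c^{-2},\quad \gamma'=\frac{\gamma}{\gamma-1},\quad w(z)=\langle o,z\rangle-c\in[c,1].$$
The function $H(a,w)=a^\gamma w^{1-\gamma}$ on $[0,\infty)\times(0,\infty)$ is convex, increasing in $a$ and decreasing in $w$. It satisfies $H(\beta a,\beta^{\gamma'}w)=H(a,w)$. Define
$$\Phi(z,z')=H\big(\sigma(z,z'),\sqrt{w(z)w(z')}\big).$$
This Lipschitz function is comparable to $\sigma^\gamma$. It is a variant of the functions used by Jäger–Kaul [JK], Kendall [Ke] and Yokota [Yo].

**Lemma 1.** Let $Z,Z'$ be random points on one probability space, with laws $\nu,\nu'$, and let $b,b'$ be as above.

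(a) If $\varepsilon\le c$, then $\beta^{\gamma'}w(b)\ge \mathbb E\,w(Z)-\varepsilon$.

(b) $\Phi(b,b')\le \mathbb E\,\Phi(Z,Z')+C(\rho)(\varepsilon+\varepsilon')$.

*Proof.* (a) Taking $p=o$ in (7) gives $\beta\in[c,1]$ and
$$\beta w(b)\ge \mathbb Ew(Z)+c(1-\beta)-\varepsilon\ge(1+c(1-\beta))\,\mathbb Ew(Z)-\varepsilon .$$
Bernoulli's inequality gives $(1+c(1-\beta))^{\gamma-1}\ge1+(1-\beta)/c\ge1/\beta$. Multiplying the display by $\beta^{1/(\gamma-1)}$ proves (a).

(b) Since $\Phi$ is bounded and nonnegative, we may assume $\eta=\varepsilon+\varepsilon'\le c/2$ and $S=\sigma(b,b')>0$. Put $\bar\beta=\sqrt{\beta\beta'}$. By (8) and (6), $\bar\beta S\le \mathbb E\sigma(Z,Z')+\eta/S$. Since $\gamma\ge2$,
$$(\bar\beta S)^\gamma\le(\mathbb E\sigma(Z,Z'))^\gamma+\gamma(\bar\beta S)^{\gamma-1}\eta/S\le(\mathbb E\sigma(Z,Z'))^\gamma+C\eta .$$
By (a) and Cauchy–Schwarz,
$$\bar\beta^{\gamma'}\sqrt{w(b)w(b')}\ge(1-\eta/c)\,\mathbb E\sqrt{w(Z)w(Z')}.$$
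Now use the scaling identity for $H$ and Jensen's inequality. ∎

## 4. A discrete Bochner inequality

For $v:X\to Y$, let $T_sv(x)$ be the barycentre of $v_*P_s(x,\cdot)$. Let $\beta(x)$ be the associated number in (7).

**Lemma 2.** The map $b=T_sv$ is Lipschitz with constant $\sqrt{c_s}/\cos\rho$, and
$$\beta^2e_b\le2c_s(1-\beta)\quad\text{a.e.} \tag{9}$$
If $v$ is Lipschitz on an open set $U$, and $U'\Subset U$, then for $2\le q\le\infty$,
$$\beta\,|db|_q\le e^{-Ks}P_s(1_U|dv|_q)+O(s^\infty)\quad\text{a.e. on }U'. \tag{10}$$
The error is uniform in $v$.

*Proof.* Let $f_{x,y}=\langle b(y),v\rangle-\langle b(x),v\rangle$. By (8),
$$\frac{\beta(x)+\beta(y)}2\,\sigma^2(b(x),b(y))\le P_sf_{x,y}(y)-P_sf_{x,y}(x). \tag{11}$$
Since $|f_{x,y}|\le\sigma(b(x),b(y))$, (H2) gives the Lipschitz bound. It follows that $\beta$ is continuous.

*A Euclidean-valued comparison map.* Let $Y_0$ be a closed separable set containing the ranges of $v$ and $b$, and let $D\subset Y_0$ be countable and dense. For a.e. $x$, all the functions $\langle b(\cdot),z\rangle$ and $\sigma(b(\cdot),z)$ with $z\in D$ are differentiable at $x$ in the sense of (D). Put $\ell(z)=\nabla\langle b(\cdot),z\rangle(x)$. By (6) and (S1), for a.e. $x$ we also have
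$$|(\ell(z)-\ell(z'))\cdot\xi|\le\sigma(z,z')\,Q_b(\xi)^{1/2}\qquad(z,z'\in D,\ \xi\in\mathbb R^n). \tag{12}$$

Fix such an $x$. By (6), the function $\langle b,z\rangle-\langle b,z'\rangle$ has Lipschitz constant at most $\sigma(z,z')\operatorname{Lip}b$. Hence differentiability of $\langle b,z\rangle$ at $x$, and (12), extend to all $z,z'\in Y_0$. Also $\ell(b(x))=0$, because $\langle b(y),b(x)\rangle=1-O(d^2(x,y))$.

Let $\xi_1,\dots,\xi_r$ be orthonormal eigenvectors of $Q_b$ at $x$ for its nonzero eigenvalues $\mu_i^2$. Define
$$a:Y_0\to\mathbb R^r,\qquad a_i(z)=\ell(z)\cdot\xi_i/\mu_i .$$
Taking $\xi=\sum\theta_i\xi_i/\mu_i$ in (12), for which $Q_b(\xi)=|\theta|^2$, shows that $a$ is $1$-Lipschitz. Also $a(b(x))=0$. We claim that
$$\beta(x)\mu_i\le\operatorname{lip}P_s(a_i\circ v)(x). \tag{13}$$

To prove this, choose $y_j\to x$ with $\varphi_x(y_j)/d_j\to\pm\xi_i$, where $d_j=d(x,y_j)$. By (S1),
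$$\liminf_j\sigma(b(x),b(y_j))/d_j\ge\mu_i.$$
The functions $f_j=f_{x,y_j}/d_j$ converge boundedly and pointwise to $f=\pm\mu_i\,a_i\circ v$. The functions $P_s((f_j-f)^2)$ are equi-Lipschitz and tend to zero pointwise, hence locally uniformly. By (H2),
$$|P_s(f_j-f)(y_j)-P_s(f_j-f)(x)|=o(d_j).$$
Dividing (11) by $d_j^2$ and letting $j\to\infty$ proves (13).

*Proof of (9).* Square (13), sum over $i$, and use (H2):
$$\beta^2e_b(x)\le c_sP_s|a\circ v|^2(x)\le c_s\int\sigma^2(b(x),v(y))P_s(x,dy)=2c_s(1-\beta).$$

*Proof of (10).* Choose $\chi\in\mathrm{Lip}_c(U)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{U'}$. Apply the second estimate in (H2) to $\chi\,a_i\circ v$, and the first to $(1-\chi)\,a_i\circ v$. Since $|a|\le2$, (H1) and (13) give, for $x\in U'$,
$$\beta(x)\mu_i\le e^{-Ks}P_s\big(1_U|\nabla(a_i\circ v)|\big)(x)+O(s^\infty).$$

Let $A$ be the matrix with rows $\nabla(a_i\circ v)$. Since $a$ is $1$-Lipschitz, $A^TA\le Q_v$ a.e. on $U$. The diagonal of $AA^T$ is majorized by its eigenvalues, and $q/2\ge1$. Therefore
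$$\big\|(|\nabla(a_i\circ v)|)_i\big\|_{\ell^q}\le|dv|_q\quad\text{a.e. on }U.$$
Minkowski's inequality now gives (10). ∎

## 5. Interior estimates for the iteration

Let $t_k=t_0+ks$. An *$s$-scheme* on $U\times J$ is a sequence of maps $v_k:X\to Y$ such that $v_k=T_sv_{k-1}$ on $U$ whenever $t_k\in J$. Nothing is required outside $U$. Let $\beta_k$ be the function associated with $T_sv_{k-1}$, and put
$$\lambda_k=\frac{1-\beta_k}s,\qquad \delta_k=\sigma(v_k,v_{k-2}).$$
On $U$, the definition (7) gives
$$\langle p,v_k\rangle-P_s\langle p,v_{k-1}\rangle\ge s\lambda_k\langle p,v_k\rangle\qquad(p\in Y). \tag{14}$$
Equivalently,
$$\int\sigma^2(p,v_{k-1}(y))P_s(x,dy)\ge 2s\lambda_k(x)+\beta_k(x)\,\sigma^2(p,v_k(x)), \tag{15}$$
with equality at $p=v_k(x)$.

In this section we normalize $R=1$, $t_*=0$ and $m(B_1)=1$. We also replace $K$ by $\min(K,0)$.

**Lemma 3.** Let $a_k:X\to[0,A/s]$ be given for $t_k\in(-1,0]$. Suppose that
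$$a_{k+1}^\gamma\le P_s(a_k^\gamma)+s\ \text{ a.e. on }B_1,\qquad \sum_ks\int_{B_1}a_k^2\le A.$$
Then, for small $s$, we have $a_k\le C(A,\gamma,K,N)$ a.e. on $B_{1/2}$ whenever $t_k\in(-1/4,0]$.

*Proof.* Put $\varrho(x,t)=\min\{1-d(x,x_*),\sqrt{1+t}\}$ and $\alpha=N+4$. Let
$$M=\max_k\operatorname*{ess\,sup}_{B_1}\varrho(\cdot,t_k)^\alpha a_k<\infty.$$
Where $\varrho\le s^{1/4}$, we have $\varrho^\alpha a_k\le A$.

Suppose instead that $\varrho=\varrho(x,t_l)>s^{1/4}$, and let $r=\varrho/4$. On $B_{2r}(x)\times(t_l-4r^2,t_l]$ the weight is at least $\varrho/2$, so $a_k\le2^\alpha M\varrho^{-\alpha}$ there. Define
$$W(t)=P_{t-t_k}\big(1_{B_{2r}(x)}a_k^\gamma\big)+2s(l-k)\qquad(t_k\le t<t_{k+1},\ k<l).$$
By the hypothesis and (H1), all jumps of $W$ on $B_r(x)$ are nonpositive, and $a_l^\gamma\le W(t_l-)$ there. So $W$ is a subsolution on $B_r(x)\times(t_l-r^2,t_l)$. By (H4) and Bishop–Gromov, a.e. on $B_{r/2}(x)$,
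$$a_l^\gamma\le Cr^{-N-2}\sum_{t_l-2r^2<t_k<t_l}s\int_{B_{2r}(x)}a_k^\gamma+C\le C\varrho^{-N-2}(M\varrho^{-\alpha})^{\gamma-2}+C.$$
Multiply by $\varrho^{\alpha\gamma}$ and use a countable cover by such balls. This gives $M^\gamma\le CM^{\gamma-2}+C$, so $M\le C$. ∎

**Proposition 4.** For small $s$, every $s$-scheme on $\mathcal C_1$ satisfies, on $\mathcal C_{1/64}$,
$$|dv_k|_2+\lambda_k\le C,\qquad \sigma(v_k(x),v_l(y))\le C\big(d(x,y)+|t_k-t_l|+\sqrt s\big),$$
where $C=C(K,N,\rho)$.

*Proof.* *Space.* Take $p=o$ in (14), integrate against a good cut-off, and sum over $k$. This gives $\sum_ks\int_{B_{1/2}}\lambda_k\le C$. By (9), the functions $g_k=1_{B_1}|dv_k|_2$ satisfy
$$\sum_ks\int_{B_{1/2}}g_k^2\le C,\qquad g_k\le Cs^{-1/2}.$$
Let $\Psi_k=H(g_k,w(v_k))$. By (10), Lemma 1(a) and Jensen's inequality, a.e. on $B_{1/2}$,
$$\Psi_{k+1}=H\big(\beta_{k+1}g_{k+1},\,\beta_{k+1}^{\gamma'}w(v_{k+1})\big)\le e^{-\gamma Ks}P_s\Psi_k+O(s^\infty).$$
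Apply Lemma 3, rescaled to $\mathcal C_{1/2}$, to $a_k=e^{Kt_k}\Psi_k^{1/\gamma}$. It gives $g_k\le C$ on $\mathcal C_{1/4}$.

Hence $v_k$ is $C$-Lipschitz on $B_{1/8}$ for $t_k\in(-1/16,0]$. Now take $p=v_{k-1}(x)$ in (15) and use (H1). On $\mathcal C_{1/16}$ we get
$$\lambda_k\le C,\qquad \sigma(v_k,v_{k-1})\le C\sqrt s,\qquad \delta_k\le C\sqrt s. \tag{16}$$

*Time.* Let $\eta$ be a Lipschitz cut-off supported in $B_{1/16}$ and equal to $1$ on $B_{1/32}$. Put
$$F_k=\iint\eta(x)\eta(y)\,\sigma^2(v_k(x),v_{k-1}(y))\,P_s(x,dy)\,dm(x).$$
By (16), $0\le F_k\le Cs$. By symmetry of the kernel,
$$F_k-F_{k+1}=\iint\eta(x)\eta(y)\big[\sigma^2(v_{k-1}(x),v_k(y))-\sigma^2(v_{k+1}(x),v_k(y))\big]P_s(x,dy)\,dm(x).$$
If $\eta(y)$ is replaced by $\eta(x)$, then (15) bounds this below by $\cos\rho\int\eta^2\delta_{k+1}^2$.

The bracket has absolute value at most $\delta_{k+1}(x)\big(\delta_{k+1}(x)+2\sigma(v_{k+1}(x),v_k(y))\big)$. So by Cauchy–Schwarz, (H1) and (16), the replacement costs at most $Cs\int\eta\,\delta_{k+1}$. Therefore
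$$F_k-F_{k+1}\ge c\int\eta^2\delta_{k+1}^2-Cs^2 .$$
Summing over the times of $\mathcal C_{1/32}$ gives $\sum_ks\int_{B_{1/32}}(\delta_k/s)^2\le C$.

By Lemma 1(b), $\Phi(v_{k+1},v_{k-1})\le P_s\Phi(v_k,v_{k-2})$ on $B_1$. Lemma 3, applied to $a_k=\Phi(v_k,v_{k-2})^{1/\gamma}/s$, gives $\delta_k\le Cs$ on $\mathcal C_{1/64}$. Together with (16), this proves the proposition. ∎

## 6. Passing between discrete and continuous time

**Lemma 5.** Let $s=s_j\to0$ and let $U$ be bounded and open. Suppose $h_j$ is uniformly bounded on $X\times J$, $r_j$ is bounded in $L^1(U\times J)$, and
$$h_j(t)\le P_sh_j(t-s)+s\,r_j(t)\quad\text{a.e. on }U\qquad(t,\,t-s\in J).$$
Suppose $h_j\to h$ weakly-* and $r_j\to r$ weakly in $L^1$, possibly along a nonprincipal ultrafilter. Then $h\in L^2_{loc}(J;W^{1,2}_{loc}(U))$ and $(\partial_t-\Delta)h\le r$.

*Proof.* After adding a constant, assume $0\le h_j\le M$. Then
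$$P_s(h_j^2)(t-s)-(P_sh_j)^2(t-s)\le P_s(h_j^2)(t-s)-h_j^2(t)+2Ms|r_j(t)|.$$
Integrate against a good cut-off over a compact time interval. The right side contributes $O(s)$. By (H2), $\tilde h_j=P_sh_j$ is therefore bounded in $L^2_{loc}W^{1,2}_{loc}$, and so converges weakly there to $h$.

Let $\phi\ge0$ be a test function, and let $\chi\in \mathrm{Lip}_c(U)$ equal $1$ near its spatial support. Test the hypothesis against $s^{-1}1_UP_s\phi$. By symmetry of $P_s$ and (H1),
$$\iint\chi\tilde h_j\frac{\phi(t)-\phi(t+s)}s+\iint\nabla(\chi\tilde h_j)\cdot\nabla\Big(\frac1s\int_0^sP_\tau\phi(t+s)\,d\tau\Big)\le\iint_{U\times J}r_jP_s\phi+O(s^\infty).$$
The average in parentheses converges strongly to $\phi$ in $L^2W^{1,2}$. The difference quotient converges to $-\partial_t\phi$ in $L^2$, and $P_s\phi\to\phi$ uniformly. Passing to the limit proves the lemma. ∎

Extend maps defined on $\Omega$ by the constant $o$. For $u:\Omega\times I\to Y$, put $\nu^s_{x,t}=(u_{t-s})_*P_s(x,\cdot)$.

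**Lemma 6.** Suppose $u_t\in W^{1,2}_{loc}$ for a.e. $t$, and $e_u,\lambda\in L^1_{loc}(\Omega\times I)$. Suppose $(\partial_t-\Delta)\langle p,u\rangle\ge\lambda\langle p,u\rangle$ for all $p\in Y$. Let $U\times J\Subset\Omega\times I$.

(a) There are $r_s\ge0$ with $\|r_s\|_{L^1(U\times J)}=o(s)$ such that, for a.e. $(x,t)\in U\times J$ and all $p\in Y$,
$$\int\langle p,z\rangle\,d\nu^s_{x,t}\le(1-s\lambda(x,t))\langle p,u(x,t)\rangle+r_s(x,t).$$

(b) If $\lambda=e_u$, then for a.e. $(x,t)$ the point $u(x,t)$ is an $\varepsilon_s(x,t)$-barycentre of $\nu^s_{x,t}$, where $\|\varepsilon_s\|_{L^1(U\times J)}=o(s)$.

*Proof.* (a) Let $\chi$ be a good cut-off in $\Omega$ equal to $1$ near $\overline U$. Put $f_p=\langle p,u\rangle$ and $F_p=\chi\lambda f_p$. Then
$$(\partial_t-\Delta)(\chi f_p)\ge F_p-G,\qquad G=2|\nabla\chi|\sqrt{e_u}+|\Delta\chi|.$$
Testing with the backward heat flow gives Duhamel's inequality: a.e. on $U\times J$,
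$$f_p(t)\ge P_s(\chi f_p(t-s))+\int_0^sP_\tau\big((F_p-G)(t-\tau)\big)\,d\tau .$$
So the asserted inequality holds a.e. for each fixed $p$, with
$$r_s=P_s(1-\chi)+\int_0^sP_\tau G(t-\tau)\,d\tau+\int_0^s\!\!\int\sup_{p}|F_p(y,t-\tau)-F_p(x,t)|\,P_\tau(x,dy)\,d\tau.$$
The first two terms are $O(s^\infty)$ in $L^1(U\times J)$, by (H1).

The map $F=(F_p)_p$ is Bochner integrable, locally in time, with values in $C_b(Y)$. The third term is $o(s)$ in $L^1$ when $F$ is continuous with compact support. In general its $L^1$ norm is at most $2s\|F\|_1$. By density it is $o(s)$.

Finally, the functions $\langle p,\cdot\rangle$ are bounded and equi-Lipschitz on the separable range of $u$. A countable subfamily is therefore sequentially dense for pointwise convergence. Hence one null set serves for all $p$.

(b) Write $b=u(x,t)$, $b^-=u(x,t-s)$, $\nu=\nu^s_{x,t}$ and $\tilde e=e^s_{u_{t-s}}(x)$. Then $\int\langle b^-,z\rangle\,d\nu=1-s\tilde e$. By (S2) and continuity of time translations, $\tilde e\to e_u$ in $L^1(U\times J)$. Taking $p=b^-$ in (a) gives
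$$\sigma^2(b,b^-)\le2s(\tilde e-e_u)+s\,e_u\,\sigma^2(b,b^-)+2r_s .$$
Since $\sigma(b,b^-)$ is bounded and tends to zero in measure, it follows that $\|\sigma^2(b,b^-)\|_1=o(s)$.

Let $\beta=\int\langle b,z\rangle\,d\nu$. Minkowski's inequality gives
$$\big|\sqrt{2-2\beta}-\sqrt{2s\tilde e}\big|\le\sigma(b,b^-). \tag{17}$$
Hence $(1-\beta)/s\to e_u$ in $L^1$. Take $\varepsilon_s=r_s+|1-se_u-\beta|$. ∎

Fix a nonprincipal ultrafilter $\omega$. The ultrapower $Y_\omega$ is a complete CAT(1) space [BH, I.5 and II.3]. It is a regular ball about $o$, and it contains $Y$ as a closed subset. We regard a scheme as a function of time, equal to $v_k$ on $[t_k,t_{k+1})$, and do the same for $\lambda_k,\beta_k,\delta_k$.

**Proposition 7.** Let $v^j$ be $s_j$-schemes, with $s_j\to0$, on cylinders that eventually contain each compact subset of $\Omega\times I$. Then the pointwise ultralimit $u=\lim_\omega v^j$ is a weak solution with values in $Y_\omega$, and it satisfies the conclusions of Theorem A. Moreover, $\lambda^j\to e_u$ locally weakly-* along $\omega$.

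*Proof.* All limits in $j$ are along $\omega$, on relatively compact cylinders. Proposition 4 gives the Lipschitz estimate for $u$. It also shows that $\lambda^j$ has a bounded weak-* limit $\lambda$, and that $\beta^j\to1$ uniformly.

Let $p=(p_j)\in Y_\omega$. By Proposition 4, $\sigma(p_j,v^j)\to\sigma(p,u)$ uniformly. The spatial gradients are bounded, so they converge weakly-*. By (14) and Lemma 5,
$$(\partial_t-\Delta)\langle p,u\rangle\ge\lambda\langle p,u\rangle.$$

*Step 1: $\lambda\le e_u$.* Lemma 6(a) with $p=u(x,t)$ gives $s\lambda\le1-\beta+r_s$, with $\beta$ as in (17). Since $u$ is Lipschitz in time, (17) and (S2) give $(1-\beta)/s\to e_u$ in $L^1$. Thus $\lambda\le e_u$.

*Step 2: strong convergence.* Consider $M_j=Q_{v^j}(\xi)^{1/2}$ and $M=Q_u(\xi)^{1/2}$ as elements of $L^2(dm\,dt\,d\mathcal G(\xi))$, where $\mathcal G$ is the standard Gaussian measure on $\mathbb R^n$.

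We have $M_j\ge\pm\nabla\sigma(p_j,v^j)\cdot\xi$. So by (S1), the weak limit $\bar M$ of $M_j$ satisfies $\bar M\ge M$. By (9), $e_{v^j}\le(1+o(1))\lambda^j$. Hence
$$\iint e_u=\|M\|^2\le\|\bar M\|^2\le\lim_\omega\|M_j\|^2\le\iint\lambda\le\iint e_u .$$
Equality holds throughout. Thus $\lambda=e_u$, so $u$ is a weak solution. Also $M_j\to M$ strongly.

All norms on the space of quadratic forms on $\mathbb R^n$ are equivalent. Hence $Q_{v^j}\to Q_u$ in $L^1$, and $g_j:=|dv^j|_q\to|du|_q$ in $L^2$.

*Step 3: the Bochner inequality.* We have $e^{Ks}\beta^j=1+s(K-\lambda^j)+O(s^2)$, where $s=s_j$. So for $U'\Subset U\Subset\Omega$, inequality (10) gives, on $U'$,
$$g_j(t)\le P_s\big(1_Ug_j(t-s)\big)+s\big((\lambda^j-K)g_j+o(1)\big).$$
By Step 2, $(\lambda^j-K)g_j$ converges weakly to $(e_u-K)|du|_q$. Lemma 5 now gives both the Sobolev regularity of $|du|_q$ and (2). ∎

## 7. Proof of Theorem A

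Let $u$ be a weak solution, and let $U\times[a,b]\Subset\Omega\times I$. Apply Lemma 6(b) on a slightly longer time interval.

By averaging over $t_0\in(a-s,a)$, we can choose the grid $t_k=t_0+ks$ so that the conclusion of Lemma 6(b) holds at the grid times and, as $s\to0$:

- $\sum_{t_k\le b}\int_U\varepsilon_s(\cdot,t_k)\,dm\to0$;
- the map equal to $u_{t_k}$ on $[t_k,t_{k+1})$ converges to $u$ in $L^1(U\times(a,b))$.

The first property follows from $\|\varepsilon_s\|_1=o(s)$, and the second from continuity of time translations.

Define a scheme by $v_0=u_{t_0}$ and
$$v_k=T_sv_{k-1}\ \text{ on }U,\qquad v_k=u_{t_k}\ \text{ on }X\setminus U.$$
The function $\Phi_k=\Phi(v_k,u_{t_k})$ vanishes outside $U$, and $\Phi_0=0$. By Lemma 1(b),
$$\Phi_k\le P_s\Phi_{k-1}+C\varepsilon_s(\cdot,t_k)\quad\text{a.e. on }U.$$
Since $P_s$ preserves integrals,
$$\max_k\int\Phi_k\le C\sum_k\int_U\varepsilon_s(\cdot,t_k)\to0 .$$
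So a sequence of these schemes converges to $u$ a.e. on $U\times(a,b)$. Its ultralimit equals $u$ a.e. Being continuous, the ultralimit takes values in $Y$. Proposition 7 completes the proof. ∎

## 8. Proof of Theorem B

**Uniqueness.** Let $u,u'$ be weak solutions satisfying (4), for initial maps with $d_Y(u_0,u_0')\in W_0^{1,2}(\Omega)$. Put $h=\Phi(u,u')$. By Lemmas 6(b) and 1(b), locally
$$h(t)\le P_sh(t-s)+C(\varepsilon_s+\varepsilon'_s).$$
By Lemma 5, $(\partial_t-\Delta)h\le0$.

The functions $h_t$ are bounded in $W^{1,2}(\Omega)$. They lie in $W_0^{1,2}(\Omega)$, because they are dominated by elements of that space. After mollifying in time we may therefore test with $h$ itself. This gives
$$\|\Phi(u_t,u_t')\|_{L^2(\Omega)}\le e^{-\Lambda t}\,\|\Phi(u_0,u_0')\|_{L^2(\Omega)}, \tag{18}$$
where $\Lambda\ge0$ is the bottom of the Dirichlet spectrum of $\Omega$. Uniqueness follows.

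**Existence in $Y_\omega$.** Choose open sets $U_j\Subset U_j'\Subset\Omega$ with $U_j$ increasing to $\Omega$. Choose cut-offs $\chi_j\in\mathrm{Lip}_c(\Omega)$ equal to $1$ on $U_j'$. For $s=s_j$, to be chosen below, set $v_{-1}=v_0=u_0$ and
$$v_k=T_sv_{k-1}\ \text{ on }U_j,\qquad v_k=u_0\ \text{ on }X\setminus U_j .$$
Call this scheme $v^j$, and define
$$A_k=\iint_{\{x\in U_j\text{ or }y\in U_j\}}\sigma^2(v_k(x),v_{k-1}(y))\,P_s(x,dy)\,dm(x).$$
By (S2) and (H1), we can choose $s_j\le1/j$ so that
$$\frac{A_0}{2s}\le E(u_0)+\frac1j,\qquad \big\|(1-\chi_j+|\nabla\chi_j|)\,P_s1_{U_j}\big\|_2\le\frac1j . \tag{19}$$
By Proposition 7, $u=\lim_\omega v^j$ is a weak solution in $Y_\omega$. We verify (4) and (5).

*Energy.* The measure defining $A_k$ is symmetric, and $v_{k+1}=v_{k-1}$ outside $U_j$. So (15) gives
$$A_{k+1}+\int_{U_j}\beta_{k+1}\delta_{k+1}^2\le A_k .$$
This is analogous to the energy monotonicity of thresholding schemes [EO]. Since $A_k\ge2s\int_{U_j}\lambda_k$, we obtain
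$$\int_{U_j}\lambda_k+2\sum_{i=1}^ks\int_{U_j}\beta_i\Big(\frac{\delta_i}{2s}\Big)^2\le E(u_0)+\frac1j. \tag{20}$$

For $p=(p_j)\in Y_\omega$, the backward time difference quotients of $\sigma(p_j,v^j)$ with step $2s_j$ are bounded in absolute value by $\delta^j/(2s_j)$. They converge weakly to $\partial_t\sigma(p,u)$. Taking the supremum over a countable dense subset of the range of $u$, we see that the local weak limit of $\delta^j/(2s_j)$ dominates the metric speed $|\partial_tu|$.

Also, locally, $\lambda^j\to e_u$ weakly and $\beta^j\to1$ uniformly. Thus (20) gives (5) for a.e. $t$. Lower semicontinuity extends it to all $t$.

*Initial values.* By (20) and Cauchy–Schwarz,
$$\|\sigma(v_k,u_0)\|_2\le\sum_{i=1}^k\|\delta_i\|_2\le C\sqrt{ks}.$$
For fixed $t>0$, we have $\sigma(v^j_t,u_0)\to\sigma(u_t,u_0)$ in $L^2(\Omega)$ along $\omega$. To see this, approximate $u_0$ in $L^2$ by finitely valued maps, and use the local uniform convergence of $\sigma(v^j_t,p)$ for each $p$. Hence $\|\sigma(u_t,u_0)\|_2\le C\sqrt t$.

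*Boundary values.* Let $h_k=\sigma(v_k,u_0)$, which vanishes outside $U_j$. By (H2) and the triangle inequality,
$$\int|\nabla P_sh_k|^2\le c_s\iint(h_k(y)-h_{k+1}(x))^2P_s(x,dy)\,dm(x)\le2c_s(A_{k+1}+A_0)\le C.$$
By (19), the functions $\chi_jP_{s_j}\sigma(v^j_t,u_0)$ are bounded in $W_0^{1,2}(\Omega)$ and converge in $L^2$ to $\sigma(u_t,u_0)$. So this function lies in $W_0^{1,2}(\Omega)$, and hence so does $d_Y(u_t,u_0)$.

**The solution takes values in $Y$.** We use the familiar device of deducing convergence from uniqueness in an iterated ultrapower.

Put $Z=Y_\omega$. For a Radon measure on $Y$, inequality (7) extends to all $p\in Z$, because the measure is tight and the functions $\langle p_j,\cdot\rangle$ converge uniformly on compact sets along $\omega$. So the $v^j$ are also schemes with values in $Z$. The construction above then gives a solution $u'=(v^j)_j$ with values in $Z_\omega$.

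The constant sequence $u''=(u)_j$ is a second solution in $Z_\omega$. Indeed, for $p_j\in Z$ the functions $\langle p_j,u\rangle$ are locally equi-Lipschitz, so (1) passes to the limit along $\omega$.

Both $u'$ and $u''$ satisfy (4) with the same $u_0$, so they coincide. This means that
$$\lim_\omega d_Z\big(v^j(x,t),u(x,t)\big)=0.$$
Since $Y$ is closed in $Z$, we conclude that $u(x,t)\in Y$.

**Long-time behaviour.** If $m(X\setminus\Omega)>0$, then $\Lambda>0$ by the Poincaré inequality. Apply (18) to $u$ and its time translates. This shows that $u_t$ converges exponentially in $L^2$ to a map $u_\infty$. By the uniform energy bound, $u_\infty$ has the boundary values of $u_0$.

By (18) again, every initial map $u_0'$ with these boundary values gives the same limit. By (5), $E(u_\infty)\le E(u_0')$. So $u_\infty$ is a minimizer. By (5), the flow starting from any minimizer is constant in time, so the minimizer is unique. ∎

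## 9. Proof of Theorem C

Let $\mathsf D$ be the $L^2$ distance. By [Ma], the curve $t\mapsto u_t$ is locally Lipschitz in $L^2$ for $t>0$, and $E(u_t)$ is finite and nonincreasing. Moreover, every competitor $v$ satisfies
$$\mathsf D^2(v,u_t)-\mathsf D^2(v,u_{t-s})\le s\,(E(v)-E(u_t)). \tag{21}$$
We follow the variation argument of [ZZ, §3], without assuming boundedness.

Fix $p\in Y$ and put $r=d_Y(p,u)$. Fix a time $t$ at which $t\mapsto r_t$ is differentiable in $L^2$; almost every $t$ qualifies. Let $\phi\ge0$ be a bounded, compactly supported Sobolev function with $r_t|\nabla\phi|\in L^2$. For small $\epsilon>0$ put $\alpha=1-\epsilon\phi$. Let $v(x)$ be the point of the geodesic $[p,u_t(x)]$ at distance $\alpha r$ from $p$.

Comparison with a Euclidean triangle gives
$$d_Y^2(v(x),v(y))\le\alpha(x)\alpha(y)\,d_Y^2(u_t(x),u_t(y))+(\alpha(x)-\alpha(y))\big((\alpha r^2)(x)-(\alpha r^2)(y)\big).$$
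Hence $v$ is a competitor, and $e_v\le\alpha^2e_u+\nabla\alpha\cdot\nabla(\alpha r^2)$. Therefore
$$E(v)-E(u_t)\le-\epsilon\int(2\phi e_u+\nabla\phi\cdot\nabla r^2)+O(\epsilon^2).$$
The CAT(0) inequality also gives
$$\mathsf D^2(v,u_t)-\mathsf D^2(v,u_{t-s})\ge\epsilon\int\phi\,(r_t^2-r_{t-s}^2)-\mathsf D^2(u_t,u_{t-s}).$$
Insert both estimates in (21), divide by $s\epsilon$, let $s\to0$, and then let $\epsilon\to0$. We obtain
$$\int\big(\phi\,\partial_tr^2+\nabla\phi\cdot\nabla r^2+2\phi\, e_u\big)\le0. \tag{22}$$

Let $0\le\zeta\in\mathrm{Lip}_c(\Omega)$ and $G=\sqrt{1+r^2}$. Take $\phi=\zeta/G$ in (22). Since $|\nabla G|^2\le e_u$, this shows that $G$ is a subsolution of the heat equation. By (H4), $u$ is locally bounded.

On a given relatively compact cylinder, $u$ therefore takes values in a ball $\overline B_\rho(o)$. For every $\kappa>0$ with $\sqrt\kappa\rho<\pi/2$, this is a regular CAT(κ) ball. For $p$ in this ball put $\theta=\sqrt\kappa\,r<\pi$, and take $\phi=\zeta\,\frac{\sin\theta}\theta$ in (22). Since $\cos\theta\le\frac{\sin\theta}{\theta}$ and $|\nabla r|^2\le e_u$,
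$$\nabla\frac{\sin\theta}\theta\cdot\nabla r^2=2\Big(\cos\theta-\frac{\sin\theta}\theta\Big)|\nabla r|^2\ge2\Big(\cos\theta-\frac{\sin\theta}\theta\Big)e_u .$$
It follows that $(\partial_t-\Delta)\cos\theta\ge\kappa e_u\cos\theta$, which is (1).

Theorem A now gives local Lipschitz continuity, and gives (2) for every sufficiently small $\kappa>0$. Letting $\kappa\to0$ completes the proof. ∎
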